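\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{float}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Small planar hypohamiltonian graphs from one pair of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
The smallest known planar hypohamiltonian graphs have 34 vertices. Tsai found two of this order and six of order 37, and checked their vertex-deleted subgraphs by computer. We prove the existence of two such graphs of order 34 and six of order 37 by a short argument that can be checked by hand. All the required cycles come from one pair of disjoint cycles, by symmetry and local changes. The same method gives planar hypohamiltonian graphs of every order at least 40.

\section{Introduction}

A graph \(G\) is \emph{hypohamiltonian} when \(G\) has no Hamiltonian cycle although \(G-v\) has one for each vertex \(v\). Chv\'atal \cite{Ch} asked whether such a graph can be planar, and Thomassen \cite{Th76} answered with an example on 105 vertices. The record then fell to 57 (Hatzel \cite{Ha}), 48 (C.~T.~Zamfirescu and T.~Zamfirescu \cite{ZZ}), 42 (Wiener and Araya \cite{WA}), 40 (Jooyandeh et al.\ \cite{J}), and finally 34.

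\begin{theorem}[Tsai \cite{Ts}]\label{thm:main}
There are two non-isomorphic planar hypohamiltonian graphs of order \(34\), each with \(26\) cubic vertices, and six pairwise non-isomorphic planar hypohamiltonian graphs of order \(37\).
\end{theorem}

Non-Hamiltonicity is the easy half. It follows from Grinberg's Theorem and a configuration of five 4-faces, as in \cite{J,Ts}, and we keep that argument. The work lies in the \(2\cdot34+6\cdot37=290\) vertex-deleted subgraphs, which \cite{Ts} leaves to a computer check.

The closest later work is by Durias et al.\ \cite{D}, who obtain every order \(n\geq36\). They observe that examples of orders 34 and 37 arise from Wiener's 31-vertex graph \cite{Wi} by a ``plus three'' modification, which preserves the Hamiltonicity of \(G-v\) for \(v\) outside the modified patch. Their route starts from the fact that Wiener's graph has 30 Hamiltonian vertex-deleted subgraphs. It needs further paths for the vertices of the patch, and a computer for a verification at order 37.

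We use the same modification and claim no novelty for the graphs. The simplification is in how the cycles are found. Two disjoint cycles covering a graph can be merged across a suitable pentagon at the cost of one vertex, and different pentagons lose different vertices. We give one pair of cycles for which this, with small changes inside the five 4-faces, handles every vertex at order 34 up to symmetry. The same pair settles order 37. No property of Wiener's graph or of any other example is assumed; we quote only the classical theorems of Grinberg and Whitney. We prove Theorem~\ref{thm:main} as the existence statement above, with graphs defined by formulas, and do not identify these with the drawings in \cite{Ts} (see Section~\ref{sec:4}).

Section~\ref{sec:2} describes the two local operations. Section~\ref{sec:3} contains the proof of Theorem~\ref{thm:main}, followed by its extension to all orders \(n\geq40\).

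\section{Switches and expansions}\label{sec:2}

Paths and cycles are written as lists of vertices. The first lemma is folklore. It is how one obtains the 9-cycles of the Petersen graph from two disjoint 5-cycles.

\begin{lemma}\label{lem:switch}
Let two disjoint cycles cover the vertices of \(G\). Suppose that one contains the path \((p,v,q)\), the other contains the edge \(p'q'\), and \(pp',qq'\in E(G)\). Then \(G-v\) is Hamiltonian.
\end{lemma}

\begin{proof}
Delete \(v\) and the edge \(p'q'\), and add \(pp'\) and \(qq'\).
\end{proof}

We call this the \emph{switch at \(v\)}.

Let \(y\) be a vertex of degree 4 in a plane graph \(G\). Suppose that its four faces are pentagons whose union is bounded by a 12-cycle \((r_0,\dots,r_{11})\), with \(y\) adjacent to \(r_0,r_3,r_6,r_9\). To \emph{expand \(y\) along \((r_0,r_1)\)}, replace \(y\) by a path \((y_1,y_2,y_3,y_4)\) and the edges
\[
y_1r_9,\quad y_1r_0,\quad y_3r_1,\quad y_4r_3,\quad y_4r_6,\quad y_2r_7,
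\]
as in Figure~\ref{fig}. This is the plus three modification of \cite{D} in different notation. Four pentagons become six, the new vertices are cubic, and only \(r_1\) and \(r_7\) change degree, each gaining one. Expanding along \((r_6,r_7)\) gives the same graph with the new path reversed, so \(y\) has four expansions.

\begin{lemma}\label{lem:expand}
Let \(G'\) be obtained from \(G\) by this expansion, and put \(X=\{r_0,r_6,y_2,y_3\}\). Suppose that \(r_0,r_6\) are cubic and that every vertex-deleted subgraph of \(G\) is Hamiltonian. Then \(G'-v\) is Hamiltonian for all \(v\notin X\). If an automorphism of \(G'\) maps \(X\) to a set disjoint from \(X\), then \(G'-v\) is Hamiltonian for all \(v\).
\end{lemma}

\begin{proof}
Let \(C\) be a Hamiltonian cycle of \(G-v\), where \(v\neq y,r_0,r_6\). If \(C\) joins \(y\) to one of \(r_9,r_0\) and to one of \(r_3,r_6\), replace \(y\) by the new path. Otherwise we may assume by symmetry that \(C\) contains \((r_9,y,r_0)\). Since \(r_6\) is cubic, \(C\) then contains \(r_6r_7\). Replace \(y\) by \(y_1\), and \(r_6r_7\) by the detour \((r_6,y_4,y_3,y_2,r_7)\).

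A Hamiltonian cycle of \(G-y\) also contains \(r_6r_7\), and the same detour gives one of \(G'-y_1\). The vertex \(y_4\) is symmetric. The last assertion follows from the first.
\end{proof}

\section{Results}\label{sec:3}

Let \(J=\{3,9,15,21\}\subset\mathbb Z_{24}\). The graph \(W\) has 31 vertices: the elements of \(\mathbb Z_{24}\), a vertex \(m_j\) for each \(j\in J\), and \(a,b,w\). Join
\begin{itemize}
\item \(i\) to \(i+2\), and \(3i+1\) to \(3i+2\), for all \(i\in\mathbb Z_{24}\);
\item \(w\) to \(j\), and \(m_j\) to \(j-3\) and \(j+3\), for all \(j\in J\);
\item \(a\) to \(m_3,m_9\), and \(b\) to \(m_{15},m_{21}\).
\end{itemize}
Finally add either the edges \(am_{21},bm_9\) (\emph{form I}) or the edges \(am_{15},bm_3\) (\emph{form II}). The two forms differ by a quarter turn of Figure~\ref{fig}.

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=.9,
 vx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=4.6mm,font=\scriptsize}]
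\foreach \i in {0,2,...,22} \node[vx] (v\i) at ({15*\i}:2.4) {\(\i\)};
\foreach \i in {1,3,...,23} \node[vx] (v\i) at ({15*\i}:3.3) {\(\i\)};
\foreach \j in {3,9,15,21}{
 \node[vx] (m\j) at ({15*\j}:1.4) {\(m_{\j}\)};
 \node[font=\scriptsize] (w\j) at ({15*\j}:4.3) {\(w\)};}
\node[vx] (a) at (45:.55) {\(a\)};
\node[vx] (b) at (225:.55) {\(b\)};
\foreach \p/\q in {v1/v2,v3/v5,v4/v6,v7/v8,v10/v12,v11/v13,v12/v14,v15/v17,v16/v18,v19/v20,v22/v23,v9/w9,v21/w21,v0/m3,v0/m21,v6/m9,v18/m15,a/m21,b/m9}
 \draw (\p)--(\q);
\draw[blue,line width=1.6pt] (v0)--(v2)--(v4)--(v5)--(v7)--(v9)--(v11)--(v10)--(v8)--(v6)--(m3)--(a)--(m9)--(v12)--(m15)--(b)--(m21)--(v18)--(v20)--(v22)--(v0);
\draw[red,line width=1.6pt] (w15)--(v15)--(v13)--(v14)--(v16)--(v17)--(v19)--(v21)--(v23)--(v1)--(v3)--(w3);
\begin{scope}[xshift=6.8cm]
\foreach \k in {0,...,11} \node[vx] (r\k) at ({30*\k}:2.2) {\(r_{\k}\)};
\node[vx] (y1) at (315:1.35) {\(y_1\)};
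\node[vx] (y2) at (315:.45) {\(y_2\)};
\node[vx] (y3) at (135:.45) {\(y_3\)};
\node[vx] (y4) at (135:1.35) {\(y_4\)};
\draw (r0)--(r1)--(r2)--(r3)--(r4)--(r5)--(r6)--(r7)--(r8)--(r9)--(r10)--(r11)--(r0);
\draw (r9)--(y1)--(y2)--(y3)--(y4)--(r3) (y1)--(r0) (y3)--(r1) (y4)--(r6) (y2)--(r7);
\end{scope}
\end{tikzpicture}
\caption{(Left) \(W\) in form I, with \(w\) at infinity. The cycle \(A\) is blue, and the red cycle becomes \(B\) when \(w\) is expanded. (Right) The expansion along \((r_0,r_1)\).}\label{fig}
\end{figure}

The figure embeds \(W\) in the sphere. It has sixteen pentagonal faces: eight with vertex sets \(\{3i-2,\dots,3i+2\}\) and, for each \(j\in J\), the faces
\[
(w,j,j+2,j+4,j+6)\quad\text{and}\quad M_j=(m_j,j-3,j-1,j+1,j+3).
\]
The other five faces are quadrilaterals. Their ten vertices, namely \(0,6,12,18\), \(a,b\) and the \(m_j\), form the \emph{core}. The \emph{central} quadrilateral is the one containing both \(a\) and \(b\). It shares an edge with each of the other four.

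Let \(G_{\rm I}\) and \(G_{\rm II}\) be obtained from the two forms of \(W\) by expanding \(w\) along \((21,19)\). Thus \(w\) becomes a path \((w_1,w_2,w_3,w_4)\), with the further adjacencies
\[
w_1\sim3,21,\qquad w_2\sim7,\qquad w_3\sim19,\qquad w_4\sim9,15.
\]
These are our two graphs of order 34. The vertices \(0,6,12,18,7,19\) and two of the \(m_j\) have degree 4, and the remaining 26 are cubic. In both graphs the four pentagons at 7 are bounded by the 12-cycle
\[
(8,10,11,9,w_4,w_3,w_2,w_1,3,5,4,6).
\]
Expanding 7 along \((8,10)\), \((8,6)\) or \((9,11)\) gives our six graphs of order 37. All eight graphs are planar by construction.

\begin{theorem}[Grinberg; see {\cite[Theorem 7.3.5]{We}}]
Give each face of length \(\ell\) in a plane graph the weight \(\ell-2\). Then the two sides of any Hamiltonian cycle have equal total weight.
\end{theorem}

\begin{lemma}\label{lem:non}
No graph obtained from \(W\) by expansions is Hamiltonian.
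\end{lemma}

\begin{proof}
All faces other than the five quadrilaterals are pentagons. If a Hamiltonian cycle has \(k\) quadrilaterals inside it, then \(2k\equiv2(5-k)\pmod3\), so \(k\in\{1,4\}\). Hence one quadrilateral is separated from the other four. The cycle passes through \(a\), so the three quadrilaterals at \(a\) are not all on one side, and likewise for \(b\). The separated quadrilateral is therefore the central one. But then all four of its edges lie on the cycle, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to find the cycles in the vertex-deleted subgraphs and to tell the eight graphs apart.

\medskip\noindent\emph{Order 34.}
Let \(\mathcal G\) be the family of labelled graphs obtained from either form of \(W\) by any of the four expansions of \(w\). Number the new path so that \(w_1\sim3\) and \(w_4\sim15\). Every member of \(\mathcal G\) is covered by the same two disjoint cycles,
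\begin{align*}
A&=(0,2,4,5,7,9,11,10,8,6,m_3,a,m_9,12,m_{15},b,m_{21},18,20,22),\\
B&=(1,3,w_1,w_2,w_3,w_4,15,13,14,16,17,19,21,23).
\end{align*}
They admit the following switches.
\[
\begin{array}{c|c|c|l}
v&(p,v,q)&(p',q')&\text{valid in}\\ \hline
0&(22,0,2)&(23,1)&\text{all of }\mathcal G\\
4&(2,4,5)&(1,3)&\text{all of }\mathcal G\\
17&(16,17,19)&(18,20)&\text{all of }\mathcal G\\
21&(19,21,23)&(20,22)&\text{all of }\mathcal G\\
w_1&(3,w_1,w_2)&(5,7)&G_{\rm I},\ G_{\rm II}\\
w_3&(w_2,w_3,w_4)&(7,9)&G_{\rm I},\ G_{\rm II}
\end{array}
\]

The family has more symmetry than its members. The eight maps \(i\mapsto\pm i+6k\), applied to \(\mathbb Z_{24}\) and to the indices of the \(m_j\), rotate or reflect the drawing of \(W\). They permute \(\mathcal G\), once we exchange the names \(a,b\) or reverse the new path where necessary. Every element of \(\mathbb Z_{24}\) is sent by one of these maps to \(0,4,17\) or \(21\). So the first four rows handle every \(v\in\mathbb Z_{24}\) in every member of \(\mathcal G\).

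The half turn \(i\mapsto i+12\) is an automorphism of each member. It exchanges \(w_k\) with \(w_{5-k}\), and \(a\) with \(b\). So the last two rows handle \(w_1,\dots,w_4\) in \(G_{\rm I}\) and \(G_{\rm II}\).

For the six remaining vertices, a rotation lets us assume that the graph is a member of \(\mathcal G\) of form I and that \(v\in\{a,m_{15},m_9\}\). Reroute the part of \(A\) from 6 to 18 as
\[
(6,m_3,a,m_{21},b,m_9,12,m_{15},18).
\]
Switching at 0 and then putting 0 in the place of \(a\) handles \(a\). The switch with \((p,v,q)=(12,m_{15},18)\) and \((p',q')=(14,16)\) handles \(m_{15}\). Putting \(m_{15}\) in the place of \(m_9\) in the resulting cycle handles \(m_9\). Thus \(G_{\rm I}\) and \(G_{\rm II}\) are hypohamiltonian.

\medskip\noindent\emph{Order 37.}
Let \(G\in\{G_{\rm I},G_{\rm II}\}\), and let \(G'\) be one of the three chosen expansions of \(y=7\). By Lemma~\ref{lem:expand}, only the four vertices of \(X\) need attention.

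For the expansions along \((8,10)\) and \((8,6)\) we have \(\{r_0,r_6\}=\{8,w_2\}\) and \(\{r_3,r_9\}=\{5,9\}\). Put \(P=(5,7,9)\). For each \(x\in\{8,w_2\}\),
\begin{enumerate}
\item[(i)] some Hamiltonian cycle of \(G-x\) contains \(P\);
\item[(ii)] \(G\) is covered by two disjoint cycles, one containing \(P\) and the other \(x\).
\end{enumerate}
Indeed, we have already found these cycles in an image of \(G\):
\[
\begin{array}{c|c|c|c|l}
&x&\text{map}&\text{images of }P,\ x&\text{cycles}\\ \hline
\text{(i)}&8&i\mapsto12-i&(7,5,3),\ 4&\text{switch at }4\\
\text{(i)}&w_2&i\mapsto i+12&(17,19,21),\ w_3&\text{switch at }w_3\\
\text{(ii)}&8&i\mapsto i-6&(23,1,3),\ 2&A,B\\
\text{(ii)}&w_2&i\mapsto i&(5,7,9),\ w_2&A,B
\end{array}
\]
Replace \(P\) by \((r_9,y_1,y_2,y_3,y_4,r_3)\). Then (i) handles \(r_0\) and \(r_6\) in \(G'\). In (ii) with \(x=r_0\), the cycle through the cubic vertex \(r_0\) avoids \(y\) and so contains \(r_0r_1\). This edge and the path \((y_1,y_2,y_3)\) give a switch at \(y_2\). Symmetrically, \(x=r_6\) gives a switch at \(y_3\).

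For the expansion along \((9,11)\), rename the vertex 9 as \(s\), and then rename \(y_4,y_3\) as \(7,9\). The odd cycle \((1,3,\dots,23)\) and everything inside it are now as in \(W\). Outside it lie the cycle
\[
(3,y_2,y_1,s,w_4,w_3,w_2,w_1),
\]
its chord \(y_1w_2\), and five edges joining \(y_2,s,w_4,w_3,w_1\) to \(9,11,15,19,21\), respectively. The reflection \(i\mapsto6-i\) preserves each form of \(W\), and reversing the displayed cycle extends it to an automorphism \(\sigma\) of \(G'\). It maps \(X=\{s,5,y_2,9\}\) to \(\{w_3,1,w_1,21\}\), so Lemma~\ref{lem:expand} handles all vertices.

\medskip\noindent\emph{The graphs are distinct.}
Hypohamiltonian graphs are 3-connected, and isomorphisms between 3-connected plane graphs preserve faces (Whitney \cite{Wh}). So an isomorphism between two of our graphs preserves the core and permutes the faces \(M_j\) bordering it. Call a vertex \emph{heavy} if it has degree 4 and is not in the core. The heavy vertices are \(7,19\) at order 34. After expansion along \((8,10)\), \((8,6)\), \((9,11)\) they are, respectively,
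\[
\{10,w_1,19\},\qquad\{w_3,19\},\qquad\{11,3,19\}.
\]
Only the second set has two elements, and only the first contains a neighbour of the core. This separates the three expansions. In all eight graphs, \(M_{21}\) has a vertex outside the core with a heavy neighbour, namely 20, while \(M_3\) and \(M_{15}\) have none. Hence an isomorphism sends \(m_{21}\) to \(m_9\) or \(m_{21}\). These have degree 4 in form I and degree 3 in form II, which separates the two forms.
\end{proof}

The same lemmas also recover \cite[Theorem 3.4]{Ts} without the computer-generated graphs of \cite{J}. The last step of the proof is Thomassen's operation \cite{Th81}, in the variant of \cite{Za} that deletes no edges.

\begin{theorem}
For \(n=38\) and for each \(n\geq40\), some planar hypohamiltonian graph has order \(n\).
\end{theorem}

\begin{proof}
Take a graph of order 37 obtained by expanding 7 along \((9,11)\), and expand 19 along \((21,23)\). These two expansions affect different faces and are exchanged by the half turn of the graph of order 34. By Lemmas~\ref{lem:expand} and~\ref{lem:non}, the result is hypohamiltonian of order 40. Now, in the labelling used for \(\sigma\), also expand 11 along \((9,7)\). The expansions of 19 and 11 affect different faces and are exchanged by \(\sigma\), so the same lemmas give order 43. In these two steps \(\{r_0,r_6\}\) is \(\{21,17\}\) and \(\{9,13\}\), respectively, and these vertices are cubic.

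It now suffices to add four vertices repeatedly to our graphs of orders \(34,37,40,43\). Each such graph \(G\) has a 4-face \(Q=(v_1,v_2,v_3,v_4)\) with the following property:
\begin{quote}
\((*)\) \(v_1\) and \(v_3\) are cubic, and for each \(i\) every Hamiltonian cycle of \(G-v_i\) contains the path \(Q-v_i\).
\end{quote}
Indeed, take the central quadrilateral with \(v_1=a\) and \(v_3=b\). For \(i=2,4\) the path is forced because \(a,b\) are cubic. The faces of \(G-a\) are pentagons, one hexagon and two quadrilaterals. If a Hamiltonian cycle separated the two quadrilaterals, Grinberg's Theorem would give \(4\equiv0\pmod3\). So it avoids their common edge at \(b\) and contains \(Q-a\). The same argument applies to \(G-b\).

Given \((*)\), form \(G^+\) by drawing a new 4-cycle \(Q'=(v_1',v_2',v_3',v_4')\) inside \(Q\) and adding the edges \(v_iv_i'\). A Hamiltonian cycle of \(G^+\) would visit \(Q'\) in one or two detours between adjacent vertices of \(Q\). Replacing them by edges of \(Q\) would make \(G\) Hamiltonian. For \(v\in V(G)\), a Hamiltonian cycle of \(G-v\) passes through \(v_1\) or \(v_3\), so it uses an edge of \(Q\), which we replace by a detour through all of \(Q'\). To omit \(v_2'\), take a Hamiltonian cycle of \(G-v_1\) and replace \((v_2,v_3,v_4)\) by \((v_2,v_1,v_1',v_4',v_3',v_3,v_4)\). Shifting indices handles the other \(v_i'\). So \(G^+\) is planar and hypohamiltonian, and \(Q'\) satisfies \((*)\) because all its vertices are cubic.
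\end{proof}

\section{Conclusions}\label{sec:4}

The only long cycles that had to be written down are \(A\) and \(B\). They suffice because they admit many switches and lie in every member of a family with the symmetries of a square.

Our list at order 37 is not identical to Tsai's. Four of the graphs in \cite{Ts} have nontrivial automorphisms, against two of ours: in our other four, an automorphism fixes 6 or 12, hence every vertex of the core, and so is trivial. The method gives no lower bounds. Whether 34 is the smallest possible order, as conjectured in \cite{D}, remains open.

\end{document}
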